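\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,cite,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title[Exact Free Motion of a Dirac Particle]{Exact Free Motion of a Dirac Particle in Covariant Space-Times with a Minimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the free Dirac equation is solved in Lorentz covariant deformed algebras with no expansion in the deformation parameters. The coordinates are not assumed to commute, and time is the operator $X^0$ itself. We find two integral conditions which are necessary and sufficient for $X^0$ to be essentially self-adjoint and to admit both signs of the energy at every momentum. The Dirac equation is then a unitary evolution in $X^0$ with an explicit Hamiltonian, and the Zitterbewegung keeps its usual frequency for all masses and momenta only if the coordinates commute. For the Quesne-Tkachuk algebra the conditions reduce to $\beta>0$. Solutions exist exactly when $(\beta+\beta')m^2c^2<1$, they have a single mass, and the Hamiltonian is bounded. The second mass and the bound $\beta<1/(8m^2c^2)$ found at first order are shown to be effects of truncation. Finally, we obtain the exact fermionic propagator, which has no ghost but has an acausal tail, and we determine the sharp decay rate of this tail.
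\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum theory and general relativity together put a limit on the resolution of distances. A sharper probe needs more energy, and near the Planck scale the gravitational field of the probe blurs what is being measured. Arguments from string scattering and from black holes \cite{acv,mag,gar} summarize this in a Generalized Uncertainty Principle (GUP),
\begin{equation}
\Delta X\,\Delta P\geq\frac{\hbar}{2}\left(1+\beta(\Delta P)^2\right).
\end{equation}
Kempf, Mangano and Mann derived this relation from a deformed Heisenberg algebra \cite{kmm,kem}. Quesne and Tkachuk \cite{qt} gave a Lorentz covariant algebra with two parameters $\beta,\beta'$, which reduces to Snyder's \cite{sny} for $\beta=0$. In their algebra time is an operator which does not commute with position. They left the uncertainty in time for later study.

The free Dirac equation in the Quesne-Tkachuk algebra was treated by Moayedi, Setare and Moayeri \cite{msm} and by Shokrollahi \cite{sho}. These authors take $\beta'=2\beta$ and work to first order in $\beta$, where the coordinates commute. They obtain a third-order wave equation with two masses, which are real for $\beta<1/(8m^2c^2)$, and Shokrollahi also finds the corresponding propagator. Todorinov, Bosso and Das \cite{tbd} likewise work to first order and discard the heavy solution. The recent one-loop calculation of Valero, Gisbert and Ilisie \cite{vgi} uses the first-order operator as an effective theory.

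Beyond perturbation theory, the closest results concern Snyder space-time. Mignemi \cite{mig} found that classical free motion there is undeformed. Amelino-Camelia and Astuti \cite{aa} showed that the physical Hilbert space of a free scalar particle of positive energy is also undeformed, and this was extended to generalized Snyder algebras in \cite{agg}. Lu and Stern \cite{ls} gave up the covariant time coordinate and built a time operator from the spatial variables. To our knowledge, the evolution of a Dirac wave function in the covariant time $X^0$ has not been constructed, nor has the propagator in that time.

In this paper, we construct both. The wave function at time $t$ is defined by conditioning on $X^0=t$, an idea due to Page and Wootters \cite{pw} (see \cite{dom} for its use with a deformed clock). We determine the covariant algebras for which this gives a unitary evolution of arbitrary spinors, and we compute the Hamiltonian. As one expects from \cite{aa,agg}, the solutions carry an ordinary representation of the Poincar\'e group. The interference between the two signs of the energy, however, is deformed in every such algebra with a minimal length. For the Quesne-Tkachuk algebra we obtain the solutions and the propagator for all $\beta>0$, $\beta'\geq0$ and in every dimension. The light solutions of \cite{msm,sho} are recovered at first order, while the heavy ones are absent.

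In section \ref{sec:alg}, we diagonalize the time operator and find the exact minimal length. The Dirac equation is solved in section \ref{sec:dirac}, and its truncations of all orders are examined in section \ref{sec:trunc}. Section \ref{sec:prop} is devoted to the propagator, and section \ref{sec:concl} to concluding remarks. Each theorem is stated after the calculation that proves it.

\section{Lorentz covariant deformed algebras}
\label{sec:alg}

We put $\hbar=c=1$, work in $D+1$ dimensions ($D\geq1$) with signature $(+,-,\dots,-)$, and write $s=p_\mu p^\mu$. Consider the algebra
\begin{gather}
[X^\mu,P^\nu]=-i\left(f g^{\mu\nu}-hP^\mu P^\nu\right),\qquad [P^\mu,P^\nu]=0,\label{alg1}\\
[X^\mu,X^\nu]=i\,\frac{\Gamma}{f}\left(P^\mu X^\nu-P^\nu X^\mu\right),\label{alg2}
\end{gather}
where $f,h$ are functions of $P_\mu P^\mu$ and
\[
W(s)=f-sh,\qquad \Gamma(s)=-fh-2Wf'.
\]
We assume that $f,h$ are real and smooth on an interval $I=(s_-,s_+)$ containing $0$, that $f>0$ and $W>0$ there, and that $f(0)=1$. Momentum space is $\Omega=\{p:s\in I\}$. Throughout, we use the representation
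\begin{equation}
P^\mu=p^\mu,\qquad X^\mu=-iV^\mu,\qquad
V^\mu=f\frac{\partial}{\partial p_\mu}-h\,p^\mu p^\nu\frac{\partial}{\partial p^\nu}.
\label{rep}
\end{equation}
Define
\begin{equation}
\rho(s)=\exp\left(-\int_0^s\frac{h}{2W}\,ds'\right),\qquad
d\mu=\frac{d^{D+1}p}{W\rho^D}.
\end{equation}
Differentiation gives
\begin{gather*}
V^\mu s=2Wp^\mu,\qquad
[V^\mu,V^\nu]=-\Gamma\left(p^\mu\frac{\partial}{\partial p_\nu}-p^\nu\frac{\partial}{\partial p_\mu}\right),\\
\operatorname{div}V^\mu=(2W'-Dh)p^\mu=V^\mu\ln(W\rho^D).
\end{gather*}
So Eqs. \eqref{alg1}-\eqref{alg2} hold, and each $X^\mu$ is symmetric on $C_c^\infty(\Omega)\subset L^2(\Omega,d\mu)$. Following \cite{qt}, translations are generated by $K^\mu=p^\mu/f$, for which
\begin{equation}
V^\mu K^\nu=g^{\mu\nu}+\Gamma K^\mu K^\nu.
\label{VK}
\end{equation}

The Quesne-Tkachuk algebra is the case $f=1-\beta s$, $h=\beta'$, with $\beta,\beta'\geq0$. With $b=\beta+\beta'>0$ and $\theta=\beta'/b$, it has
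\begin{equation}
\begin{gathered}
I=(-\infty,1/b),\qquad W=1-bs,\qquad \rho=W^{\theta/2},\\
\Gamma=2\beta-\beta'-\beta(2\beta+\beta')s,
\end{gathered}
\label{QT}
\end{equation}
and $d\mu$ is the measure of \cite{qt}. There, admissible momenta were required to satisfy $b(p^0)^2<1$. Our $\Omega$ is the union of the Lorentz images of that region.

To diagonalize $X^0$ we follow the flow of $V^0$, denoting the derivative along it by a dot. Since $\dot s=2Wp^0$ and $\dot\bp=-hp^0\bp$, the vector $\bxi=\bp/\rho$ is conserved, and
\begin{equation}
(p^0)^2=\rho^2\left(\bxi^2-N(s)\right),\qquad N=-\frac{s}{\rho^2},\qquad N'=-\frac{f}{W\rho^2}<0.
\label{N}
\end{equation}
We call the time \emph{regular} if $X^0$ is essentially self-adjoint and $p^0$ takes both signs on every flow line. The first requirement makes a sharp time meaningful without a choice of boundary conditions. The second is needed in section \ref{sec:dirac} for the initial spinor to be arbitrary. Fix $s_-<s_1<0<s_2<s_+$ and consider the conditions
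\begin{equation}
\text{(A)}\quad\int_{s_-}^{s_1}\frac{f\,ds}{|s|\,W}=\infty,\qquad\qquad
\text{(B)}\quad\int_{s_2}^{s_+}\frac{ds}{\sqrt{s}\,W}=\infty.
\label{AB}
\end{equation}
As $(\ln N)'=f/(sW)$, condition (A) says that $N\to\infty$ at $s_-$. If it fails, $p^0$ never vanishes on the lines with $\bxi^2>\sup N$, and the time is not regular.

Suppose (A) holds. For each $\bxi$ there is a unique $s_0\leq0$ with $N(s_0)=\bxi^2$, and it depends smoothly on $\bxi$. The points with this value of $\bxi$ form the connected curve $p=\rho(s)\bigl(\pm\sqrt{\bxi^2-N(s)},\bxi\bigr)$, $s_0\leq s<s_+$. On it $\dot s\neq0$ except at $s_0$, where $\dot p^0=f>0$. Thus the curve is a single flow line, which crosses $p^0=0$ once and transversally. The flow parameter measured from the crossing is
\begin{equation}
\tau=\sgn(p^0)\int_{s_0}^{s}\frac{ds'}{2W\sqrt{s'+\rho^2\bxi^2}}.
\label{tau}
\end{equation}
So $(\tau,\bxi)$ are smooth global coordinates on $\Omega$, with range $|\tau|<\tau_{\max}(\bxi)$, and
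\begin{equation}
X^0=-i\frac{\partial}{\partial\tau},\qquad
d\mu=\frac{ds\,d^Dp}{2|p^0|W\rho^D}=d\tau\,d^D\xi.
\label{straight}
\end{equation}
For $s\geq s_2$ we have $\rho^2\leq s/|N(s_2)|$, so the integrand in Eq. \eqref{tau} is comparable to $1/(\sqrt s\,W)$. If (B) holds, then $\tau_{\max}=\infty$, and $-i\partial_\tau$ is essentially self-adjoint on $C_c^\infty(\mathbb R^{D+1})$. If (B) fails, then $\tau_{\max}$ is locally bounded. In that case $e^{-\tau}\chi(\bxi)$, with $0\neq\chi\in C_c^\infty$, is a square integrable eigenvector of the adjoint of $X^0$ with eigenvalue $i$.

For the algebra \eqref{QT}, condition (B) always holds. As $s\to-\infty$, the ratio $f/W$ tends to $\beta/b$, and it is $O(1/|s|)$ if $\beta=0$. So (A) holds exactly when $\beta>0$.

Finally, let the time be regular and $\Gamma\equiv0$. Then $f'/f=-h/(2W)$, so $\rho=f$ and $\bxi=\mathbf K$, while $\tau=K^0$ by Eq. \eqref{VK}. Hence $X^\mu=-i\partial/\partial K_\mu$ on $L^2(\mathbb R^{D+1},d^{D+1}K)$, and the position uncertainty can be made arbitrarily small.

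\begin{theorem}\label{thm:time}
The time of the algebra \eqref{alg1}-\eqref{alg2} is regular if and only if \textup{(A)} and \textup{(B)} hold. In that case $(\tau,\bxi)$ maps $\Omega$ onto $\mathbb R^{D+1}$, Eq. \eqref{straight} holds, and a minimal length is possible only if the coordinates do not commute. The Quesne-Tkachuk algebra has a regular time if and only if $\beta>0$.
\end{theorem}

In particular, for $\beta>0$ there is no minimal uncertainty in time, since $X^0$ is essentially self-adjoint. Snyder's case $\beta=0$ needs a continuation through infinite momentum, such as his de Sitter momentum space, and we do not pursue it.

We now turn to the uncertainty in position for the algebra \eqref{QT}. On $\Omega$ we have $f\geq\beta'/b$. Since $[X^j,P^j]=i(f+\beta'(P^j)^2)$, the usual uncertainty inequality gives
\[
\Delta X^j\,\Delta P^j\geq\frac{\beta'}{2}\left(\frac1b+(\Delta P^j)^2\right)\geq\frac{\beta'}{\sqrt b}\,\Delta P^j.
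\]
To see that this bound on $\Delta X^j$ is sharp, put $y=\ln W$ and take, inside the forward light cone,
\[
\Psi=\chi(y)\,W^{D\theta/4}(p^0)^{-1-D/2},\qquad \chi\in C_c^\infty(-\infty,0)\ \text{real}.
\]
From $V^jy=-2bp^j$ and $V^jp^0=-\beta'p^jp^0$ we see that $V^j$ replaces $\chi$ by $p^j(\beta'\chi-2b\chi')$. Also $|\Psi|^2d\mu=\chi^2(p^0)^{-D-3}dy\,d^Dp/(2b)$. At fixed $s$, the integrals of $(p^0)^{-D-3}$ and $(p^j)^2(p^0)^{-D-3}$ over $\bp$ are $c_Ds^{-3/2}$ and $c_Ds^{-1/2}$, with the same constant $c_D$. Therefore
\[
\frac{\|X^j\Psi\|^2}{\|\Psi\|^2}=\frac{\int(\beta'\chi-2b\chi')^2s^{-1/2}\,dy}{\int\chi^2s^{-3/2}\,dy}.
\]
Choose $\chi(y)=\chi_0(y/L)$ with $\chi_0$ supported in $(-2,-1)$. As $L\to\infty$, we have $s\to1/b$ uniformly on the support, and the ratio tends to $\beta'^2/b$. A smooth cutoff $\eta(p^0/\Lambda)$ makes the support compact. Its effect on both norms vanishes as $\Lambda\to\infty$, because $p^j\Psi\in L^2$.

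\begin{theorem}\label{thm:length}
In the Quesne-Tkachuk algebra, the infimum of $\Delta X^j$ over normalized states in $C_c^\infty(\Omega)$ is
\begin{equation}
\ell=\frac{\beta'}{\sqrt{\beta+\beta'}}.
\end{equation}
It is approached in all spatial directions by the same sequence of states.
\end{theorem}

Unlike the estimate $\sqrt{(D\beta+\beta')(1-\beta\langle(P^0)^2\rangle)}$ of \cite{qt,sho}, this value depends neither on the state nor on the frame. By the two theorems, the algebra has both a regular time and a minimal length exactly when $\beta>0$ and $\beta'>0$.

\section{Exact Dirac wave equation}
\label{sec:dirac}

Let the time be regular and $m>0$. We seek all spinor-valued distributions on $\Omega$ satisfying
\begin{equation}
\left(\gamma^\mu P_\mu-m\right)\Psi=0.
\label{dirac}
\end{equation}
Multiplication by $\gamma^\mu p_\mu+m$ gives $(s-m^2)\Psi=0$, so $\Psi=0$ unless $m^2\in I$. Assume $m^2\in I$, and let a subscript $m$ denote the value at $s=m^2$. Each flow line meets the mass shell at the two points $\tau=\pm\E$, where
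\begin{equation}
\E=\int_{s_0}^{m^2}\frac{ds}{2W\sqrt{s+\rho^2\bxi^2}}.
\label{E}
\end{equation}
At these points $K^\mu=(\pm E_k,\bk)$, with
\begin{equation}
\bk=\frac{\rho_m}{f_m}\bxi,\qquad E_k=\sqrt{\bk^2+M^2},\qquad M=\frac{m}{f_m}.
\end{equation}
From now on we label the lines by $\bk$. We also put
\[
\alpha^j=\gamma^0\gamma^j,\qquad H_0=\boldsymbol\alpha\cdot\bk+\gamma^0M,\qquad \Pi_\pm=\tfrac12\left(1\pm H_0/E_k\right).
\]
Both crossings are transversal, because $\dot s=\pm2f_mW_mE_k\neq0$. Hence $\E$ is smooth in $\bk$, and the solutions of $(s-m^2)\Psi=0$ are exactly
\begin{equation}
\Psi=2\pi\sum_\pm\delta(\tau\mp\E)\,\varphi_\pm(\bk),
\label{layers}
\end{equation}
with arbitrary distributions $\varphi_\pm$. On the shell, $\gamma^0(\gamma^\mu p_\mu-m)=f_m(\pm E_k-H_0)$. So Eq. \eqref{dirac} is equivalent to Eq. \eqref{layers} with $\Pi_\pm\varphi_\pm=\varphi_\pm$.

The eigenfunctions of $X^0$ are $e^{it\tau}$. Accordingly, the component of $\Psi$ at time $t$ is
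\begin{equation}
\psi_t(\bk)=\frac1{2\pi}\int e^{-it\tau}\Psi\,d\tau
=e^{-i\E t}\varphi_++e^{i\E t}\varphi_-.
\label{psit}
\end{equation}
Since $\Pi_++\Pi_-=1$, every $\psi_0$ comes from exactly one solution, namely the one with $\varphi_\pm=\Pi_\pm\psi_0$. This is where both signs of $p^0$ are needed: on a line which met only one sheet of the shell, $\psi_0$ would be confined to the range of one projector. Eq. \eqref{psit} can be written as
\begin{equation}
\psi_t=e^{-iHt}\psi_0,\qquad H=\frac{\E(\bk)}{E_k}\left(\boldsymbol\alpha\cdot\bk+\gamma^0M\right),
\label{H}
\end{equation}
and it conserves $\int|\psi_t|^2d^Dk$.

The time operators of different inertial frames need not commute, so we must check that they give the same norm. Write $\Psi=\delta(s-m^2)\Phi$. On the two sheets, $\Phi_\pm=4\pi f_mW_mE_k\,\varphi_\pm$. From $\{H_0,\gamma^0\}=2M$ we get $\bar\Phi_\pm\Phi_\pm=\pm(M/E_k)|\Phi_\pm|^2$, and therefore
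\[
\int|\psi_t|^2d^Dk=\frac{1}{(4\pi f_mW_m)^2M}\sum_\pm\pm\int\bar\Phi_\pm\Phi_\pm\,\frac{d^Dk}{E_k}.
\]
This is the usual invariant norm of a solution of $(\gamma^\mu K_\mu-M)\Psi=0$.

\begin{theorem}\label{thm:dirac}
Let the time be regular. Eq. \eqref{dirac} has nonzero solutions if and only if $m^2\in I$. They are then in one-to-one correspondence with their initial values $\psi_0$, and evolve by Eq. \eqref{H} with $\E$ given by Eq. \eqref{E}. The norm is positive, conserved and independent of the frame. The normalizable solutions carry the Dirac representation of the Poincar\'e group with the single mass $M=m/f(m^2)$.
\end{theorem}

The Hamiltonian $H$ differs from the translation generator $K^0$, because by Eq. \eqref{VK} a translation does not shift $X^0$ by a constant. To interpret $\E$ we compute the position at time $t$, taking $\psi_0\in C_c^\infty$. Near the shell, put $v^j=p^j/p^0$. Eq. \eqref{rep} gives
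\[
V^j=v^jV^0-\frac{f}{p^0}\left(p^0\frac{\partial}{\partial p^j}+p^j\frac{\partial}{\partial p^0}\right),\qquad
V^0v^j=-\frac{fp^j}{(p^0)^2}.
\]
The second term of $V^j$ is tangent to the shell and acts on it as $-\partial/\partial k^j$. On the shell we also have $V^0v^j=-k^j/E_k^2$. It follows that
\[
X^j\Psi=X^0(v^j\Psi)+i\,\delta(s-m^2)\,E_k\frac{\partial}{\partial k^j}\frac{\Phi}{E_k}.
\]
With $x^j=i\partial/\partial k^j$, the component at time $t$ is
\[
(X^j\Psi)_t=\sum_\pm e^{\mp i\E t}\left(x^j\pm\frac{k^j}{E_k}t\right)\varphi_\pm=e^{-iHt}X^j(t)\psi_0,
\]
where
\begin{equation}
X^j(t)=x^j+k^jH_0^{-1}t+\frac{1}{2i}\left(e^{2iHt}-1\right)H_0^{-1}\left(\alpha^j-k^jH_0^{-1}\right).
\label{motion}
\end{equation}
Here we used $\Pi_+x^j\Pi_-+\Pi_-x^j\Pi_+=(2iH_0)^{-1}(\alpha^j-k^jH_0^{-1})$, which is the part of $[H_0,x^j]=-i\alpha^j$ that exchanges the two signs. Eq. \eqref{motion} is Schr\"odinger's formula for the trembling motion, or Zitterbewegung \cite{tha}, with $H$ in place of $H_0$ in the exponent only. The drift velocity is still $\pm\bk/E_k$, but the frequency is $2\E$. This frequency is the flow time from one sheet of the shell to the other, so it does not depend on where the origin of $\tau$ is placed.

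To compare $\E$ with $E_k$, we integrate $\dot K^0=1+\Gamma(K^0)^2$ from $\tau=0$ to $\tau=\E$:
\begin{equation}
E_k-\E=\int_0^{\E}\Gamma\,(K^0)^2d\tau=\int_{s_0}^{m^2}\frac{\Gamma\rho}{2Wf^2}\sqrt{\bxi^2-N(s)}\,ds.
\label{shift}
\end{equation}
Suppose that this vanishes for all $m^2\in(0,s_+)$ and all $\bxi$. Differentiation in $m^2$ gives $\Gamma=0$ for $s>0$. In the remaining integral we use $z=N(s)$ as the variable and put $\phi(z)=\Gamma\rho^3/f^3$. Then $\int_0^x\phi(z)\sqrt{x-z}\,dz=0$ for all $x>0$. As in Abel's inversion, convolution with $x^{-1/2}$ gives $\int_0^x(x-z)\phi(z)\,dz=0$, and two derivatives give $\phi=0$. So $\Gamma\equiv0$. The converse is immediate from Eq. \eqref{shift}.

\begin{theorem}\label{thm:motion}
Let the time be regular. The position at time $t$ is given by Eq. \eqref{motion}. The frequency $2\E$ equals $2\sqrt{\bk^2+M^2}$ for all masses and momenta if and only if the coordinates commute. In particular, by Theorem \ref{thm:time}, a minimal length always deforms the Zitterbewegung of free particles.
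\end{theorem}

This effect lies outside the positive-energy sector studied in \cite{aa,agg}. In agreement with those papers, $X^j(0)=x^j$ is canonical, so the position at a sharp time has no minimal uncertainty. Theorem \ref{thm:length} concerns normalizable space-time states, such as a solution multiplied by a window function of $X^0$. The two statements are compatible because $X^j$ does not commute with the window.

We now specialize to the algebra \eqref{QT} with $\beta>0$. Let $\bq$ be the value of $\bp$ at $\tau=0$, and put
\[
a=b\bq^2,\qquad \lambda=1-\theta=\beta/b,\qquad u=\sqrt{(1+a)/W}.
\]
From $\dot W=-2bp^0W$ and $b(p^0)^2=1-W+b\bp^2$, the flow line is
\begin{equation}
\begin{gathered}
p^0=\frac{\dot u}{bu},\qquad \bp=u^{-\theta}\bq,\qquad u(0)=1,\\
\dot u^2=bG(u),\qquad G(u)=u^2-1+a\left(u^{2\lambda}-1\right).
\end{gathered}
\label{u}
\end{equation}
The shell is at $u_m=\sqrt{(1+a)/(1-bm^2)}$, and so
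\begin{equation}
\E=\frac1{\sqrt b}\int_1^{u_m}\frac{du}{\sqrt{G(u)}},\qquad \bk=\frac{u_m^{-\theta}\,\bq}{1-\beta m^2}.
\label{EQT}
\end{equation}
For $u\geq1$ we have $u^{2\lambda}-1\geq\lambda\ln u^2\geq\lambda(1-u^{-2})$, which gives $G\geq(u^2-1)(u^2+a\lambda)/u^2$. Substituting $z=\sqrt{u^2-1}$ in Eq. \eqref{EQT}, we find
\[
\sqrt b\,\E\leq\arsinh\sqrt{\frac{a+bm^2}{(1+a\lambda)(1-bm^2)}}.
\]
Equality holds at $a=0$, and $(a+bm^2)/(1+a\lambda)<1/\lambda$ for every $a\geq0$.

\begin{theorem}\label{thm:QT}
In the Quesne-Tkachuk algebra with $\beta>0$ and $\beta'\geq0$, the Dirac equation has nonzero solutions if and only if $(\beta+\beta')m^2<1$. Their mass is $M=m/(1-\beta m^2)$. The Hamiltonian is given by Eqs. \eqref{H} and \eqref{EQT}, and it is bounded:
\begin{equation}
\frac{\artanh(\sqrt b\,m)}{\sqrt b}\leq\|H\|\leq\frac1{\sqrt b}\arsinh\sqrt{\frac{b}{\beta(1-bm^2)}}.
\end{equation}
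\end{theorem}

For $\beta'=2\beta$ the condition on the mass reads $\beta m^2<1/3$. In this case $\Gamma=-4\beta^2s$. To lowest order, the first integral in Eq. \eqref{shift} may be evaluated with $K^0=\tau$ and $s=\tau^2-\bk^2$. At fixed $\bk$ and $m$, this gives
\begin{equation}
\E=E_k+\frac{4\beta^2}{15}E_k^3\left(3M^2-2\bk^2\right)+O(\beta^3).
\end{equation}
Thus $\E^2=\bk^2+m^2+2\beta m^4+O(\beta^2)$, which is the light branch of \cite{msm,sho}. The first correction that is not a shift of the mass appears at second order.

\section{Truncated Dirac wave equations}
\label{sec:trunc}

Theorem \ref{thm:QT} leaves no room for the heavy particle of \cite{msm,sho}. Truncating a derivative expansion is known to create spurious solutions \cite{sim}, and here they can be followed to all orders. Let $\beta>0$. Inverting $K^\mu=P^\mu/(1-\beta P^2)$ near the origin gives $\gamma^\mu P_\mu=F(\gamma^\mu K_\mu)$, with
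\begin{equation}
F(z)=\frac{\sqrt{1+4\beta z^2}-1}{2\beta z}=z\sum_{j\geq0}C_j(-\beta z^2)^j,\qquad z=\frac{F}{1-\beta F^2}.
\label{F}
\end{equation}
Here $C_j=\frac1{j+1}\binom{2j}{j}$ are the Catalan numbers, and the radius of convergence is $r=1/(2\sqrt\beta)$. Let $F_n$ be the sum over $j\leq n$. The wave equation of order $n$ is
\begin{equation}
\left(F_n(\gamma^\mu K_\mu)-m\right)\Psi=0,
\end{equation}
and $n=1$ is the third-order equation of \cite{msm,sho}. Its mass parameters are the $2n+1$ roots of $F_n(z)=m$. A simple root contributes $F_n'(z)^{-1}(\gamma^\mu K_\mu-z)^{-1}$ to the propagator, so a real root with $F_n'(z)<0$ is a ghost.

We first count the real roots. We have $C_j=\langle x^j\rangle$, where the average is over $0<x<4$ with density $\frac1{2\pi}\sqrt{(4-x)/x}$. Put $y=\beta z^2x$. Then $F(z)=\langle z/(1+y)\rangle$ for real $z$, and summing $(2j+1)(-y)^j$ over $j\leq n$ gives
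\begin{equation}
F_n'(z)=F'(z)+(-1)^n\left\langle\frac{y^{n+1}\left(2n+3+(2n+1)y\right)}{(1+y)^2}\right\rangle.
\end{equation}
For $z>0$, the derivative $F'=(1-\beta F^2)^2/(1+\beta F^2)$ is positive and decreasing. The average is positive, and it is increasing when $n\geq1$. For even $n$, therefore, $F_n$ is increasing and there is one real root. For odd $n$, the odd function $F_n$ stays below $F$ on $z>0$, rises to a single maximum $m_n$, and then falls to $-\infty$. So there is one negative root, and two positive roots if $m<m_n$. At $n=1$ one finds $\beta m_1^2=4/27$.

Next let $n\to\infty$. On $|z|\leq r$ we have $F_n\to F$ uniformly, since $\sum C_j4^{-j}=2$. By the second relation in Eq. \eqref{F}, a root of $F(z)=m$ is real. Hence there is one in $|z|<r$ exactly when
\[
m<m_*=F(r)=\frac{\sqrt2-1}{\sqrt\beta},
\]
and it is the simple root $z=M$. Hurwitz's theorem then accounts for the roots of $F_n=m$ in any smaller disc. Outside the disc we write
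\[
F_n(z)=C_n(-\beta)^nz^{2n+1}\sum_{j=0}^n\frac{4^jC_{n-j}}{C_n}\left(-\frac{r^2}{z^2}\right)^j.
\]
The relation $C_n/C_{n-1}=(4n-2)/(n+1)$ shows that $4^jC_{n-j}/C_n\to1$ for fixed $j$. It also shows that $(n+1)^24^{-n}C_n$ is nondecreasing, so $4^jC_{n-j}/C_n\leq(j+1)^2$. Thus on $|z|\geq(1+\epsilon)r$ the sum tends uniformly to $(1+r^2/z^2)^{-1}$, whose modulus is at least $1/2$, and the prefactor tends uniformly to infinity. For large $n$ this region contains no root. For large odd $n$ we also have $F_n<0$ on $z\geq(1+\epsilon)r$, whence $F_n(r)\leq m_n\leq F((1+\epsilon)r)$ and $m_n\to m_*$.

\begin{theorem}\label{thm:trunc}
At every even order there is exactly one real mass parameter. At odd order $n$ there are three if $m<m_n$, two of them ghosts, and a single ghost if $m>m_n$. The thresholds $\beta m_n^2$ tend to $3-2\sqrt2$. As $n\to\infty$, if $\beta m^2<3-2\sqrt2$, one root tends to the exact mass $M$ and all the others approach the circle $|z|=1/(2\sqrt\beta)$. If $\beta m^2\geq3-2\sqrt2$, all the roots approach this circle.
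\end{theorem}

The clustering on the circle of convergence is of the kind described by Jentzsch's theorem \cite{tit}. The extra masses reflect the branch points of $F$, and they already leave the real axis at second order. The value $1/8$ in \cite{msm,sho} comes from the further replacement of $(1-\beta z^2)^2$ by $1-2\beta z^2$, which is not accurate for the heavy root. For $\beta'=2\beta$ and $3-2\sqrt2<\beta m^2<1/3$, the particle exists although no sequence of truncated masses converges to its mass.

\section{Exact fermionic propagator}
\label{sec:prop}

We stay with the algebra \eqref{QT}, with $\beta>0$ and $0<bm^2<1$. The Feynman inverse of the Dirac operator is multiplication by $\widetilde S=(\gamma^\mu p_\mu+m)/(s-m^2+i0)$. On the line \eqref{u}, away from the poles, it reads
\begin{equation}
\widetilde S(\tau)=\frac{\gamma^0u\dot u-b\,u^{2-\theta}\,\boldsymbol\gamma\cdot\bq+bm\,u^2}{W_mu^2-(1+a)}.
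\label{S}
\end{equation}
For a source $J\in C_c^\infty(\Omega)$, the equation $(\gamma^\mu P_\mu-m)\Psi=J$ is therefore solved by
\begin{equation}
\psi_t=\int S_F(t-t')J_{t'}\,dt',\qquad S_F(t)=\frac1{2\pi}\int e^{-it\tau}\widetilde S(\tau)\,d\tau.
\end{equation}
All statements below are at fixed $\bk$.

At $\tau=\pm\E$ we have $\gamma^\mu p_\mu+m=\pm2f_mE_k\Pi_\pm\gamma^0$ and $\dot s=\pm2f_mE_kW_m$. So the residues are $\Pi_\pm\gamma^0/W_m$, and the function
\[
\widetilde R(\tau)=\widetilde S(\tau)-\frac1{W_m}(\tau-H)^{-1}\gamma^0
\]
is smooth on the real axis. With $\Theta$ the step function and $R$ the Fourier transform of $\widetilde R$, we get
\begin{equation}
S_F(t)=-\frac{i}{1-bm^2}\bigl[\Theta(t)\Pi_+-\Theta(-t)\Pi_-\bigr]e^{-iHt}\gamma^0+R(t).
\label{SF}
\end{equation}
The first term is the ordinary propagator for the Hamiltonian $H$, with a positive weight.

To estimate $R$, assume $\beta'>0$ and continue $u(\tau)$ to complex $\tau$. Define
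\begin{equation}
\kappa=\frac1{\sqrt b}\int_0^1\frac{du}{\sqrt{1-u^2+a(1-u^{2\lambda})}}.
\label{kappa}
\end{equation}
Let $Q$ be the open first quadrant of the $u$-plane, and use principal powers. Since $0<\lambda<1$, we have $\Im G>0$ in $Q$. The function
\[
T(u)=\frac1{\sqrt b}\int_1^u\frac{dv}{\sqrt{G(v)}}
\]
is thus holomorphic in $Q$. It extends continuously to $\overline Q$, where the only zero of $G$ is the simple zero $u=1$, and $-\pi/2\leq\arg T'\leq0$. Integrating $\Re(e^{i\pi/4}T')>0$ along segments shows that $T$ is injective on $\overline Q$; this is the Noshiro-Warschawski argument \cite{dur}. Moreover $T(u)=b^{-1/2}\ln u+O(1)$ at infinity, so $T$ is proper.

Now $T$ maps $[1,\infty)$ onto $[0,\infty)$, and $[0,1]$ onto the segment from $i\kappa$ to $0$. On the imaginary axis $\Im T\geq\kappa$, because $\frac{d}{dy}\Im T(iy)=\Re T'\geq0$. Hence the half-strip
\[
\Sigma=\{\Re\tau>0,\ 0<\Im\tau<\kappa\}
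\]
does not meet $T(\partial Q)$. It is connected and contains $T(2+i\epsilon)$ for small $\epsilon>0$, so it lies in $T(Q)$. The inverse of $T$ is continuous on $\overline\Sigma$ and real on the two sides that lie on the axes. By reflection in these sides, $u(\tau)$ is holomorphic in the whole strip $|\Im\tau|<\kappa$, with $\Re u>0$. By injectivity, $u=u_m$ only at $\tau=\pm\E$. So $\widetilde R$ is holomorphic in the strip.

As $\Re\tau\to\pm\infty$ in the strip, $|u|$ is comparable to $e^{\sqrt b|\Re\tau|}$ and $\dot u/u=\pm\sqrt b+O(|u|^{-2\theta})$. Eq. \eqref{S} gives
\begin{equation}
\widetilde S=\frac{\pm\sqrt b\,\gamma^0+bm}{W_m}+O\left(|u|^{-\theta}\right).
\label{limit}
\end{equation}
By Cauchy's estimate, $\widetilde R'=O(|\tau|^{-2})$ in every narrower strip. In the formula
\begin{equation}
tR(t)=\frac1{2\pi i}\int e^{-it\tau}\widetilde R'(\tau)\,d\tau
\label{tR}
\end{equation}
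we may therefore move the contour to $\Im\tau=-\sigma\sgn t$ for any $0<\sigma<\kappa$. It follows that $tR(t)$ is continuous and $O(e^{-\sigma|t|})$. By Eq. \eqref{limit}, its value at $t=0$ is $-i\sqrt b\,\gamma^0/(\pi W_m)$.

The rate $\kappa$ cannot be improved if $\bq\neq0$. Indeed, $u(\pm iy)\sim\sqrt{b(1+a)}\,(\kappa-y)$ as $y\uparrow\kappa$. The coefficient of $\boldsymbol\gamma\cdot\bq$ in Eq. \eqref{S} then behaves like $(\kappa-y)^{2-\theta}$ with $0<\theta<1$, so $\widetilde R'$ is singular at both points $\pm i\kappa$. A bound with $\sigma>\kappa$ on either half-line of $t$ would, by inversion of Eq. \eqref{tR}, continue $\widetilde R'$ across one of them.

Finally, any other Green function differs from $\widetilde S$ by a solution of the homogeneous equation. This is a combination of $\delta(\tau\mp\E)$, and its Fourier transform is bounded. It cannot cancel the $1/t$ singularity on either side of $t=0$.

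\begin{theorem}\label{thm:prop}
Let $\beta,\beta'>0$ and $0<(\beta+\beta')m^2<1$. The exact propagator is given by Eq. \eqref{SF}. For $t\neq0$ the remainder is continuous, and
\begin{equation}
\|R(t)\|\leq\frac{A_\sigma}{|t|}\,e^{-\sigma|t|}\quad(\sigma<\kappa),\qquad
\lim_{t\to0}tR(t)=-\frac{i\sqrt b\,\gamma^0}{\pi(1-bm^2)},
\end{equation}
with $\kappa$ given by Eq. \eqref{kappa} and $A_\sigma$ independent of $t$. For $\bk\neq0$ the estimate fails for every $\sigma>\kappa$, both in the past and in the future. No Green function vanishes for all $t<0$.
\end{theorem}

Since $\lambda(1-u^2)\leq1-u^{2\lambda}\leq1-u^2$ on $[0,1]$, the duration of the tail satisfies
\begin{equation}
\frac2\pi\sqrt{b(1+\beta\bq^2)}\leq\frac1\kappa\leq\frac2\pi\sqrt{b(1+b\bq^2)}.
\end{equation}
At low momentum, the response thus precedes the source by a time of order $\sqrt{\beta+\beta'}$. A similar blurring of past and future is known for $\kappa$-deformed field equations \cite{nfc,ac}, which have a different symmetry.

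In the remaining case $\beta'=0$, and also for $\bk=0$, the tail is elementary. Here $u=\cosh\omega\tau$ with $\omega=\sqrt{b(1+a)}$, and $\widetilde S$ has period $i\pi/\omega$. The difference $\widetilde S-\omega W_m^{-1}\coth(\omega(\tau-H))\gamma^0$ is entire and bounded, hence constant. Summing the residues at $\tau=\pm\E+in\pi/\omega$, $n\neq0$, gives
\begin{equation}
R(t)=-\frac{i\sgn t}{1-bm^2}\;\frac{e^{-iHt}\gamma^0}{e^{\pi|t|/\omega}-1}\qquad(t\neq0).
\end{equation}

\section{Conclusion}
\label{sec:concl}

The noncommutativity of the coordinates, which first-order treatments set aside, is what allows a covariant algebra of the form \eqref{alg1}-\eqref{alg2} to have both a regular time and a minimal length. We have characterized the algebras with a regular time and solved the free Dirac equation in all of them. The particle has one mass and drifts with the usual velocity, while its Zitterbewegung records the commutator of the coordinates.

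For the Quesne-Tkachuk algebra with $\beta>0$, the results in ordinary units are as follows. The minimal length is $\hbar\beta'/\sqrt{\beta+\beta'}$. A particle exists if and only if $(\beta+\beta')m^2c^2<1$, its mass is $m/(1-\beta m^2c^2)$, and its Zitterbewegung frequency is bounded. The exact propagator has no ghost pole, but it cannot be made strictly retarded. It also tends to nonzero limits at infinite frequency, by Eq. \eqref{limit}, so the improved decay of the first-order propagator is a further effect of truncation. We have treated only free particles in the representation \eqref{rep}. Whether an interacting theory built on this propagator is finite or unitary remains open.

\end{document}
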